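# The String Tension on a Confining Domain Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic flux trapped in a domain wall is expected to form strings when the same charged field condenses on both sides. Existing arguments reduce the bulk theory to a single phase and estimate its potential. We derive a lower bound on the energy of the flux that holds for arbitrary bulk configurations. In a class of Abelian Higgs theories with any number of flavors, it shows that the wall confines if and only if the same flavor condenses in the two vacua, whatever the couplings. In the minimal model of Auzzi, Bolognesi, Shifman and Yung the bound is saturated as the wall becomes thick. We obtain the tension and shape of the string and the potential and mass of the dual photon, with their prefactors. The results correct both the exponent and the power in the earlier estimates.

## 1 Introduction

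A wall whose core is less Higgsed than the bulk traps magnetic flux [2]. The trapped field is described by a phase $\sigma$, dual to a photon in 2+1 dimensions [3]. If $\sigma$ is massless, the flux spreads along the wall. If $\sigma$ has a potential, the flux collects into strings and probe charges are confined.

Shifman and Yung found a massless $\sigma$ in two-flavor SQED [4]. Explicit breaking of the flavor symmetry gives it a sine-Gordon potential [5, 6]. Tetradis [7] and Dvali, Nielsen and Tetradis [8] argued that a layer between two condensates of the same field is a Josephson junction, and therefore confines; see also [9]. They left the tunnelling current as a free parameter. For a normal layer of prescribed shape, the Josephson description is a classical subject [10, 11].

Auzzi, Bolognesi, Shifman and Yung [1] gave a stable model in which the layer is a dynamical wall:

$$\mathcal L=-\frac{F_{MN}^2}{4e^2}+\frac{2(\partial a)^2}{k^2e^2}+|DQ|^2-\frac{(m^2-a^2)^2}{m^2}|Q|^2-\frac{e^2}{2}(|Q|^2-v^2)^2 .\tag{1}$$

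We keep the normalization $k>0$ free. The Lagrangian printed in [1] has $k=2$, while the wall thickness used there corresponds to $k=\sqrt2$. For $m\gg ev$ the thickness is $d=4m/(ke^2v^2)$, and a small condensate $v_0$ survives at the center. Ref. [1] estimated

$$v_0\sim v\exp(-md/2),\qquad m_\sigma\sim ev_0\,(m/ev)^{3/2},\tag{2}$$

and fitted a different exponent, $0.31\,md$, to numerical solutions.

These estimates rest on trial profiles. A trial profile bounds a tension from above, whereas confinement requires a bound from below. Moreover the tension is exponentially small, so even a slight rearrangement of the wall could compete with it.

Our purpose is to supply the lower bound in the full classical theory. Let $\tau_n$ be the least energy per unit length, above that of the wall, needed to carry flux $2\pi n$ along it. We prove two results.

**Arbitrary couplings.** In the theories of Sect. 2, $\tau_n\ge c|n|$ with $c>0$ if the same flavor condenses in both vacua, and $\tau_n=0$ otherwise. In the model (1), $0<\tau_1<2\pi v^2$ for all parameters, where $2\pi v^2$ is the tension of the bulk string.

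**Thick wall.** In the model (1), let $m/ev\to\infty$ at fixed $k$, and let $\simeq$ mean that the ratio of the two sides tends to one. Then

$$v_0\simeq4C_k\,v\,(evd)^{\gamma}\exp(-md/3),\qquad \gamma=\frac{1-k}{2k},\tag{3}$$

$$U(\sigma)=mv_0^2\,[\,1-\cos\sigma+o(1)\,],\tag{4}$$

$$\tau_n\simeq4\sqrt k\,|n|\,v\,v_0,\tag{5}$$

$$m_\sigma\simeq ev_0\sqrt{md}=\frac{2}{\sqrt k}\,ev_0\,\frac m{ev}.\tag{6}$$

Here $U(\sigma)$ is the least excess wall tension at phase $\sigma$, and $m_\sigma$ is the lowest mass in the gauge sector. The number $C_k$ is fixed by a boundary-layer problem in Appendix A; for example, $C_1=\exp(-1/2)$. Every nearly optimal string has the shape of the sine-Gordon kink of width $1/m_\sigma$.

Section 2 derives the bound. Section 3 applies it to the thick wall, and Sect. 4 treats arbitrary couplings and several flavors. Section 5 contains our conclusions. The wall profile is computed in Appendix A.

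## 2 Conceptual aspects

Take a U(1) theory with fields $q_1,\dots,q_{N_f}$ of unit charge and real neutral fields $\phi$. The wall is normal to $z$, the flux runs along $y$, and nothing depends on $y$. In suitable units the energy density is

$$\tfrac12B^2+\sum_A|D_iq_A|^2+\tfrac12(\partial_i\phi)^2+V(|q_A|^2,\phi),$$

where $D_i=\partial_i-iA_i$ and $B=\partial_zA_x-\partial_xA_z$. We make three assumptions.

- The potential $V\ge0$ is smooth, and $V\ge c(1+\sum_A|q_A|^4)$ outside a bounded set.
- There are exactly two vacua, both massive. In each, one charged field has modulus 1 and the others vanish.
- The vacua are joined by a wall of least tension $T$.

We call the restriction of the fields to a line of fixed $x$ a *slice*. Its energy is

$$H=\int dz\Big(\sum_A|D_zq_A|^2+\tfrac12(\partial_z\phi)^2+V\Big)=T+\epsilon,\qquad\epsilon\ge0 .$$

We admit all continuous, piecewise smooth configurations with the following boundary behavior. As $z\to\pm\infty$ they approach the two vacua exponentially, together with their covariant derivatives and locally uniformly in $x$. At large $|x|$ they are gauge equivalent to a wall of least tension. In between, the wall may bend, swell or contain vortices. The energy above the wall is

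$$\mathcal E=\int dx\Big[\epsilon+\int dz\Big(\tfrac12B^2+\sum_A|D_xq_A|^2+\tfrac12(\partial_x\phi)^2\Big)\Big],$$

and $\tau_n$ is the infimum of $\mathcal E$ at $\int B\,dx\,dz=2\pi n$.

Suppose that $q=q_1$ condenses in both vacua. The phase difference across the wall, used in [1], can be unwound far from the wall at arbitrarily small cost. We therefore subtract the current from it. In the gauge $A_z=0$, let $\theta_\pm$ be the phases of $q$ at $z=\pm\infty$, put $j_i=\mathrm{Im}(\bar qD_iq)$, and define

$$\sigma=\theta_+-\theta_--\int j_z\,dz\pmod{2\pi}.\tag{7}$$

This is the renormalized momentum known from Gross–Pitaevskii theory [12]. It is defined for every slice, even if $q$ has zeros. If $q=\rho\,\mathrm e^{i\theta}$ has none, then $\sigma=\int(1-\rho^2)\,\theta'\,dz$.

Since $D_xq\to0$ at $z=\pm\infty$, we have $\partial_x(\theta_+-\theta_-)=\int B\,dz$. A wall of least tension has $j_z=0$, because otherwise $q\to|q|$ would lower its energy. Hence $\sigma$ changes by $2\pi n$ as $x$ runs over the line. The identity

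$$\partial_xj_z-\partial_zj_x=2\,\mathrm{Im}(\overline{D_xq}\,D_zq)+|q|^2B$$

gives the exact relation

$$\frac{d\sigma}{dx}=\int dz\,\big[(1-|q|^2)B-2\,\mathrm{Im}(\overline{D_xq}\,D_zq)\big].$$

By the Cauchy–Schwarz inequality,

$$\Big(\frac{d\sigma}{dx}\Big)^2\le4NK,\tag{8}$$

where

$$N=\int dz\,\big[\tfrac12(1-|q|^2)^2+|D_zq|^2\big],\qquad K=\int dz\,\big[\tfrac12B^2+|D_xq|^2\big].$$

Now let $w\ge0$ be a continuous $2\pi$-periodic function such that every slice obeys

$$\epsilon\ge w(\sigma)^2N.\tag{9}$$

Then $\epsilon+K\ge2\sqrt{\epsilon K}\ge w\,|d\sigma/dx|$, and therefore

$$\mathcal E\ \ge\ \int w(\sigma)\Big|\frac{d\sigma}{dx}\Big|\,dx\ \ge\ |n|\int_0^{2\pi}w\,d\sigma .\tag{10}$$

Confinement is thus reduced to the one-dimensional inequality (9). In a critically coupled theory without a wall one can take $w=1$, and (10) is Bogomol'nyi's bound [13].

The derivation uses the behavior at large $|x|$ only through the net change of $\sigma$, and dependence on $y$ only adds energy. A slab of width $R$ threaded by one unit of flux, such as the region between a monopole and an antimonopole, therefore costs at least $R\int_0^{2\pi}w\,d\sigma$.

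## 3 The Minimal Model

### 3.1 Theoretical setting

In (1), set $Q=vq$ and $a=kev\phi/2$, and measure lengths in units of $1/ev$. String tensions are then measured in units of $v^2$, and wall tensions in units of $ev^3$. The potential becomes

$$V=W(\phi)^2|q|^2+\tfrac12(1-|q|^2)^2,\qquad W=\frac{k}{2L}(L^2-\phi^2).$$

In these units $d=2L$ and $W(0)=M\equiv m/ev=kL/2$.

In this section and the appendix, $c$ and $C$ are positive constants depending only on $k$. All error terms refer to $L\to\infty$ and are uniform over slices.

To bound $T$, take $\phi=z$ and $q=0$ for $|z|<L$. Outside this interval take $\phi=\pm L$ and let $q$ rise to 1 over a unit length. This gives $T\le2L+C$.

Consider any slice with $\epsilon\le\mathrm e^{-L}$, and place a zero of $\phi$ at $z=0$. The reflection $(q(z),\phi(z))\to(q(-z),-\phi(-z))$ is a symmetry. Doubling each half of the slice by this reflection shows that the halves have energies $T/2+\epsilon_\pm$, with $\epsilon_\pm\ge0$ and $\epsilon_++\epsilon_-=\epsilon$. We treat the right half in two steps, and the left half in the same way.

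First, at fixed $q$, replace $\phi$ by a minimizer with $\phi(0)=0$. This changes neither $\sigma$ nor $N$. The substitution $\phi\to\min(|\phi|,L)$ does not raise the energy, so we may take $0\le\phi\le L$. Then

$$\phi''=2WW'|q|^2\le0,\qquad W'=dW/d\phi.\tag{11}$$

Thus $\phi$ is concave and increasing, and $W$ decreases along the half-line.

Second, at this $\phi$, let $f$ minimize the half-line energy $H_+$ over all $q$, with $q(0)$ free. Taking the modulus, truncating at 1 and rearranging in increasing order do not raise $H_+$. So we may take $0<f\le1$ nondecreasing, with

$$f''=(W^2-1+f^2)f,\qquad f'(0)=0.\tag{12}$$

These minima exist by the direct method of the calculus of variations. So does the joint minimum over both fields, whose reflection gives a wall of least tension.

Write $q=fu$. Multiplying (12) by $f(|u|^2-1)$ and integrating by parts gives the identity of Lassoued and Mironescu [14]:

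$$H_+[q,\phi]=H_+[f,\phi]+\int_0^\infty dz\,\big[f^2|u'|^2+\tfrac12f^4(1-|u|^2)^2\big].\tag{13}$$

Since $H_+[f,\phi]\ge T/2$, the integral in (13) is at most $\epsilon_+$.

For a wall of least tension, $q=f$ up to a constant phase. Such a wall is symmetric and is unchanged by the first step. Indeed, gluing a modified or reflected half to an original half gives another minimizer, which solves the same ordinary differential equations and must coincide with the wall.

Define $z_b$ by $\phi(z_b)=L-b$, and put

$$z_*=z_{\sqrt L},\qquad v_*=4C_k\,d^\gamma\,\mathrm e^{-kd^2/12},\qquad J=Mv_*^2 .$$

Appendix A shows that all the pairs $(f,\phi)$ just constructed obey

$$f(0)\simeq v_*,\qquad\int_0^{z_*}\frac{dz}{f^2}\simeq\frac1J,\tag{14}$$

$$z_*\simeq L,\qquad \mathrm e^{-CL}\le f(z_*)\le\mathrm e^{-cL},\tag{15}$$

$$z_{b_0}\simeq L,\qquad f(z_{b_0})\ge c,\qquad\int_0^\infty\phi'^2\,dz\ge L-C,\tag{16}$$

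where $b_0$ is a large fixed number.

Applied to the wall itself, (14) is Eq. (3), because $kd^2/12=Md/3$. In physical units $J\simeq mv_0^2$. It is essential below that (14) holds for all slices with $\epsilon\le\mathrm e^{-L}$, a range far larger than $J\le\mathrm e^{-cL^2}$.

### 3.2 Potential for the quasimodulus

We first show that every slice satisfies

$$\epsilon\ge J\,[\,1-\cos\sigma-o(1)\,].\tag{17}$$

We may assume $\epsilon\le2J$. Let $f_\pm$ and $u_\pm$ refer to the two halves. Let $z_+>0>z_-$ be the points corresponding to $z_*$ on each half.

Outside $[z_-,z_+]$, Eqs. (13) and (15) give

$$\int dz\,\big[|u'|^2+(1-|u|^2)^2\big]\le\mathrm e^{CL}J\le\mathrm e^{-cL^2}.$$

Hence $|u|=1+o(1)$ there, and the phase $\theta$ of $q$ obeys $\int\theta'^2dz\le C\mathrm e^{-cL^2}$. By (7),

$$\sigma=\arg u_+(z_+)-\arg u_-(z_-)+\int_{\rm outside}(1-|q|^2)\,\theta'\,dz-\int_{z_-}^{z_+}j_z\,dz .$$

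The first integral is $o(1)$, since $\int(1-|q|^2)^2dz\le2H\le CL$. The second is at most $\int|q|\,|fu'|\,dz\le C\sqrt{L\epsilon}=o(1)$.

Inside the interval, (13), (14) and the Cauchy–Schwarz inequality give

$$|u_\pm(z_\pm)-u_\pm(0)|^2\le(1+o(1))\,\epsilon_\pm/J .$$

In particular $u_\pm(0)$ are bounded. Continuity of $q$ means $f_+(0)u_+(0)=f_-(0)u_-(0)$, so (14) implies $u_+(0)-u_-(0)=o(1)$. Altogether,

$$2(1-\cos\sigma)\le\frac{(\sqrt{\epsilon_+}+\sqrt{\epsilon_-})^2}{J}+o(1)\le\frac{2\epsilon}J+o(1).$$

This proves (17).

For the opposite inequality, let $(f,\phi)$ be a wall of least tension. Keep $\phi$ fixed and set $q=fu(x,z)$. The computation that led to (13) now gives

$$\mathcal E=\int dx\,dz\,\big[\tfrac12B^2+f^2|D_iu|^2+\tfrac12f^4(1-|u|^2)^2\big].\tag{18}$$

Let $h(z)$ and $\ell(z)$ equal 0 for $z<-z_*$ and 1 for $z>z_*$. In between, take $\ell$ linear and

$$h'=\frac1{\mathcal Rf^2},\qquad \mathcal R=\int_{-z_*}^{z_*}\frac{dz}{f^2}\simeq\frac2J .$$

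For a function $s(x)$, choose

$$u=1-h+h\,\mathrm e^{is},\qquad A_x=s'\ell,\qquad A_z=0.\tag{19}$$

Only the region $|z|<z_*$ contributes to (18). After integration over $z$, the four terms are as follows.

- The magnetic term equals $s'^2/4z_*\simeq s'^2/2d$.
- The $z$-gradient term equals $|\mathrm e^{is}-1|^2/\mathcal R\simeq J(1-\cos s)$.
- The $x$-gradient term is at most $C\mathrm e^{-cL}s'^2$, by $|D_xu|\le2|s'|$ and (15).
- The quartic term is at most $CL^3J^2(1-\cos s)$. Indeed, $1-|u|^2=2h(1-h)(1-\cos s)$, and monotonicity of $f$ on each half gives $f^2h(1-h)\le z_*/\mathcal R$.

The slices of (19) have $\sigma=s-2z_*\sin s/\mathcal R=s+o(1)$, and $\sigma$ takes every value as $s$ varies. Together with (17), this proves Eq. (4).

At $s=\pi$ the field $q$ is real and odd. Hence the least excess tension of a real wall on which $Q$ changes sign, called $\Delta$ in [1], is

$$\Delta\simeq2mv_0^2 .\tag{20}$$

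### 3.3 Tension and shape of the string

The same four estimates give

$$\mathcal E\le(1+o(1))\int dx\,\Big[\frac{s'^2}{2d}+J(1-\cos s)\Big].$$

We minimize over functions $s$ that run from 0 to $2\pi n$ and are constant at large $|x|$. The infimum of the integral is $|n|$ times the kink tension $8\sqrt{J/d}$.

For the lower bound we need to control $N$. If $\epsilon\le\mathrm e^{-L}$, we use the optimized $\phi$ and (16):

$$N\le T+\epsilon-\tfrac12\int\phi'^2dz\le L+C.\tag{21}$$

If $\epsilon>\mathrm e^{-L}$, then

$$N\le T+\epsilon\le3L\mathrm e^L\,\epsilon,\tag{22}$$

and $\epsilon/N$ is much larger than $J/L$. In both cases (9) holds with

$$w^2=\frac JL\,\max\{1-\cos\sigma-o(1),\,0\}.$$

Its integral is $\int_0^{2\pi}w\,d\sigma\simeq4\sqrt{2J/L}=8\sqrt{J/d}$, which matches the upper bound. Since $M/d=k/4$,

$$\tau_n\simeq8|n|\sqrt{J/d}=4\sqrt k\,|n|\,v_*,$$

uniformly in $n\neq0$. This is Eq. (5).

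The bound also fixes the shape of the string. Take any family of configurations with $n=1$ and $\mathcal E\simeq\tau_1$. Normalize $\sigma(-\infty)=0$, choose $x_0$ with $\sigma(x_0)=\pi$, and put $X=\sqrt{Jd}\,(x-x_0)$. We claim that

$$\sigma\to4\arctan\mathrm e^{X}\quad\text{locally uniformly in }X.\tag{23}$$

The set on which $\epsilon>\mathrm e^{-L}$ has length at most $\sqrt{Jd}\,\mathrm e^L\mathcal E\to0$ in the variable $X$. By (8) and (22), the variation of $\sigma$ on this set is at most $\sqrt{3L\mathrm e^L}\,\mathcal E\to0$. On the complement, (8), (17) and (21) give

$$\epsilon+K\ge J\big[(1-o(1))\tfrac12\sigma_X^2+1-\cos\sigma-o(1)\big].$$

Every sequence therefore has a locally uniformly convergent subsequence. Its limit equals $\pi$ at $X=0$ and obeys

$$\int dX\,\big(\tfrac12\sigma_X^2+1-\cos\sigma\big)\le8 .$$

The limit is nondecreasing, because both inequalities in (10) are asymptotically saturated. A nondecreasing function of finite energy that passes through $\pi$ covers $(0,2\pi)$. Its energy is then at least 8, with equality only for the kink. This proves (23).

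### 3.4 Mass of the quasimodulus

In the unitary gauge, the vector field does not mix with the scalars at quadratic order. On the wall it obeys

$$\partial^MF_{MN}+2f^2A_N=0,\qquad\text{and hence}\qquad\partial^M(f^2A_M)=0 .$$

Consider a mode of world-volume mass $\mu$. If $A_z=0$, the other components obey $-A''+2f^2A=\mu^2A$. Otherwise, we use the constraint in the $z$ equation and find, for $\psi=f^2A_z$,

$$-(f^{-2}\psi')'+2\psi=\mu^2f^{-2}\psi .$$

The lowest $\mu^2$ in this sector is the minimum of $\mathcal Q/\!\int f^{-2}\psi^2dz$, where

$$\mathcal Q=\int dz\,(f^{-2}\psi'^2+2\psi^2).$$

For an upper bound, take $\psi=1$ on $|z|\le z_{b_0}$ and let it fall to zero over a unit length. By (16), $\mathcal Q\simeq2d$, while the denominator exceeds $\mathcal R\simeq2/J$. Thus $\mu^2\le(1+o(1))Jd$.

For a lower bound, note that any $\psi$ obeys

$$|\psi(z)-\psi(0)|^2\le\mathcal Q\,\Big|\int_0^zf^2dz\Big|.\tag{24}$$

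On $|z|\le z_*$ the right side is at most $\mathrm e^{-cL}\mathcal Q$. Since $2\int\psi^2dz\le\mathcal Q$, it follows that $\psi^2\le(1+o(1))\mathcal Q/2d$ throughout this interval. Outside it we use $f\ge\mathrm e^{-CL}$. Then

$$\int f^{-2}\psi^2dz\le(1+o(1))\frac{\mathcal Q\mathcal R}{2d}+\mathrm e^{CL}\mathcal Q\simeq\frac{\mathcal Q}{Jd}.$$

Therefore the lowest eigenvalue is $m_\sigma^2\simeq Jd$, which is Eq. (6).

There is no other light mode in the gauge sector. If $\psi(0)=0$, then (24) and monotonicity give $\psi^2\le\mathcal Q\,|z|f^2$. We use this for $|z|\le z_{b_0}$, and $f\ge c$ beyond, to obtain $\int f^{-2}\psi^2dz\le Cd^2\mathcal Q$. By the min-max principle, the rest of this sector has $\mu\ge c/d$. The modes with $A_z=0$ obey the same bound, by (16) and the Poincaré inequality.

### 3.5 Comparison with published numerical results

The following numbers are ratios of entries in Tables 1 and 2 of [1], at $v=1$ and $e=0.16$. We use $k=\sqrt2$. No new numerical solution is involved.

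| $m$ | 0.30 | 0.35 | 0.40 | 0.45 | 0.50 |
|---|---|---|---|---|---|
| $\Delta/(2mv_0^2)$ | 0.76 | 0.83 | 0.93 | 0.94 | 0.98 |
| $v_0\,(ed)^{-\gamma}\exp(md/3)$ | 2.4 | 2.3 | 2.2 | 2.1 | 2.1 |

The first row approaches 1, as (20) requires. The second varies little while $v_0$ drops by a factor of about 450, in agreement with (3).

By (6), the ratio of the true mass to the estimate (2) is asymptotically $2^{3/4}(m/ev)^{-1/2}$. This tends to zero, but happens to be near 1 in the tabulated range. For the last three columns it equals 1.06, 1.00 and 0.95. Table 3 of [1] shows the same drift: 1.01, 0.97 and 0.92.

## 4 Arbitrary Couplings and Several Flavors

We return to the general theories of Sect. 2. Constants may now depend on the theory.

### 4.1 The same flavor in both vacua

If $q_1$ condenses in both vacua, our assumptions imply $V\ge c(1-|q_1|^2)^2$. Hence $N\le C(T+\epsilon)$.

We claim that there are $\epsilon_0,\delta>0$ such that $|q_1|\ge\delta$ everywhere on any slice with $\epsilon\le\epsilon_0$. Suppose not. After translations there are slices with $\epsilon\to0$ and $q_1(0)\to0$. Replace the charged fields by their moduli, and denote the resulting real fields by $\Phi_j$. This does not raise the energy.

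The $\Phi_j$ are uniformly bounded, because $H\ge c\int\sqrt V\,|\Phi_j'|\,dz$ and $V\ge c$ outside a bounded set. A subsequence therefore converges locally uniformly, with weakly convergent derivatives, to a field $\Phi$ of finite energy.

For any smooth $\chi$ of compact support, $H[\Phi_j+\chi]-H[\Phi_j]\ge-\epsilon_j$. The left side is linear in $\Phi_j'$, so it passes to the limit. Thus $\Phi$ solves the field equations. Its component $\rho=|q_1|$ obeys

$$\rho''=\frac{\partial V}{\partial|q_1|^2}\,\rho,\qquad\rho\ge0,\qquad\rho(0)=0 .$$

It follows that $\rho'(0)=0$ and then $\rho\equiv0$. This contradicts $\int(1-\rho^2)^2dz<\infty$ and proves the claim.

On a slice with $\epsilon\le\epsilon_0$ we can now write $q_1=\rho\,\mathrm e^{i\theta}$. Removing the phase lowers $H$ by $\int\rho^2\theta'^2dz$, so this integral is at most $\epsilon$. Then

$$\mathrm{dist}(\sigma,2\pi\mathbb Z)^2\le\int(1-\rho^2)^2dz\int\theta'^2dz\le2N\epsilon/\delta^2 ,$$

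and $N$ is bounded on these slices. On all other slices, $\epsilon/N$ is bounded below by a positive constant. Hence (9) holds with $w=c\,\mathrm{dist}(\sigma,2\pi\mathbb Z)$, and (10) gives $\tau_n\ge c|n|$. Neither a thick wall nor a light $\sigma$ is needed.

In the model (1) the string is also strictly bound to the wall. Insert in (18) the unit vortex of the critically coupled Abelian Higgs model, which has energy $2\pi$ and exponentially decaying tails [13, 15]. Since $f\le1$ and $f\not\equiv1$, the result is strictly below $2\pi$. Cutting off the tails costs arbitrarily little. Thus $0<\tau_1<2\pi v^2$.

### 4.2 Different flavors

Suppose that $q_1$ condenses on the left and $q_2$ on the right. The Goldstone argument of [4] then applies. Multiply $q_2$ in the wall solution by $\mathrm e^{is(x)}$, and set $A_x=s'\ell(z)$, where $\ell$ steps from 0 to 1 over a bounded interval.

Every slice keeps $\epsilon=0$, and

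$$\mathcal E=\int s'^2dx\int dz\,\Big[\tfrac12\ell'^2+(1-\ell)^2|q_2|^2+\ell^2\sum_{A\ne2}|q_A|^2\Big].$$

The $z$ integral converges. Spreading the change of $s$ by $2\pi n$ over a growing interval sends $\mathcal E$ to zero. Hence $\tau_n=0$, however strongly the two condensates overlap.

## 5 Conclusions

Within the class of Sect. 2, the phase of the wall theory is decided by which flavors condense in the two vacua. The residual condensate fixes only the scale of confinement. For the thick wall of [1], Eqs. (3)–(6) give this scale to leading order, and the lower bounds allow for arbitrary deformations of all bulk fields. The exponent of the condensate is $md/3$, and $m_\sigma/ev_0$ grows as the first power of $m/ev$. The string is lighter than its bulk counterpart by the factor $2\sqrt k\,v_0/(\pi v)$.

The analysis is classical. We have determined the least energy and the shape of nearly optimal strings, but have not shown that the infimum is attained, or estimated the rate of convergence. The Seiberg–Witten example of [1] has a Coulomb vacuum and lies outside our assumptions.

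## Appendix A. The profile of a thick wall

We prove (14)–(16) for a pair $(f,\phi)$ constructed in Sect. 3.1. Put $\eta=\mathrm e^{-L/3}$. At the point $z_b$ we have $kb/2\le W\le kb$.

**A first integral.** By (11) and (13),

$$\phi''=2WW'f^2+r,\qquad\|r\|_{L^2}\le CL\,\mathrm e^{-L/2}.$$

The energy bound gives $\int\phi'^2dz\le2L+C$, so $\int|r\phi'|\,dz\le C\eta$. The quantity

$$I=\tfrac12\phi'^2+f'^2-W^2f^2-\tfrac12(1-f^2)^2$$

is integrable and obeys $I'=r\phi'$. Therefore $I=O(\eta)$.

**Decay of $f$ and slope of $\phi$.** Suppose $f''\ge\kappa^2f$ on $[z_1,z_2]$. Since $f'\ge0$ and $f\le1$, it follows that

$$f(z_1)\le1/\cosh[\kappa(z_2-z_1)].\tag{A.1}$$

For $z\le L/9$, the bound on $\int\phi'^2dz$ gives $\phi\le L/2$. Hence (A.1) applies with $\kappa=M/2$, and $f(0)\le2\mathrm e^{-cL^2}$. Evaluating $I$ at $z=0$ gives $\phi'(0)=1+O(\eta)$. By concavity, $\phi'\le2$ everywhere and $\int|\phi''|\,dz\le2$.

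The interval $[z_b,z_{b/2}]$ therefore has length at least $b/4$, and $W\ge kb/4$ on it. For $b\ge b_0$, with $b_0$ large, (A.1) gives $f(z_b)\le2\mathrm e^{-cb^2}$. Integrating $\phi'\phi''$ from 0 to $z_b$, we find

$$\phi'(z_b)=1+O(\eta+\mathrm e^{-cb^2}),\qquad b_0\le b\le L.\tag{A.2}$$

It follows that $z_b=L-b+O(1)$ and $\int\phi'^2dz\ge L-C$.

**The interior.** We use Olver's error bound for the WKB approximation [16]. Let $\Omega>0$ be twice continuously differentiable and $p$ continuous on an interval. Then $y''=(\Omega^2+p)y$ has solutions $\Omega^{-1/2}\mathrm e^{\pm S}(1+\varepsilon_\pm)$, with $S'=\Omega$, such that

$$|\varepsilon_\pm|,\ \frac{|\varepsilon_\pm'|}{2\Omega}\le\mathrm e^{\mathcal V/2}-1,\qquad\mathcal V=\int dz\,\Big(\big|\Omega^{-1/2}(\Omega^{-1/2})''\big|+\frac{|p|}\Omega\Big).$$

Apply this to (12) on $[0,z_b]$, with $\Omega^2=W^2-1$, $p=f^2$ and $S(0)=0$. With $t=L-\phi$, the integrand of $\mathcal V$ is at most $C(t^{-3}+t^{-2}|\phi''|+\mathrm e^{-ct^2})$. Thus $\mathcal V=O(b^{-2})$. Since $f'(0)=\Omega'(0)=0$,

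$$f(z_b)=f(0)\sqrt{\frac{\Omega(0)}{\Omega(z_b)}}\,\cosh S(z_b)\,\big[1+O(b^{-2})\big].\tag{A.3}$$

By (A.2), and up to an error $O(b^{-2})$,

$$S(z_b)=\int_0^{L-b}\Big(W-\frac1{2W}\Big)d\phi=\frac{kL^2}3-\frac{kb^2}2+\frac{kb^3}{6L}-\frac1{2k}\ln\frac{2L-b}b .\tag{A.4}$$

We use $dS=\Omega\,dz$ in (A.3). The weight $1/\cosh^2S$ is concentrated where $b\simeq L$, so

$$\int_0^{z_*}\frac{dz}{f^2}\simeq\frac1{f(0)^2\,\Omega(0)}\int_0^\infty\frac{dS}{\cosh^2S}\simeq\frac1{Mf(0)^2}.\tag{A.5}$$

At fixed $b\ge b_0$, Eqs. (A.3) and (A.4) give

$$\frac{f(0)}{4d^\gamma\mathrm e^{-kd^2/12}}=f(z_b)\,b^{-\gamma}\mathrm e^{kb^2/2}\,\big[1+O(b^{-2})+o(1)\big].\tag{A.6}$$

**The edge.** Take any sequence of pairs with $L\to\infty$, and move the origin to $z_{b_0}$. By the bounds above, a subsequence of $(f,L-\phi)$ converges locally, with first derivatives, to a solution $(g,\beta)$ on the whole line of

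$$g''=(k^2\beta^2-1+g^2)\,g,\qquad\beta''=2k^2\beta g^2.\tag{A.7}$$

These are the Ginzburg–Landau equations for a normal–superconducting interface, studied in [17].

In the limit, $0\le g\le1$ is nondecreasing and $\beta\ge0$ is nonincreasing. If $g$ vanished identically, $\beta$ would be linear with slope $-1$ by (A.2), and would become negative. Hence $g>0$ everywhere, which also proves $f(z_{b_0})\ge c$. Monotonicity then forces $(g,\beta)\to(1,0)$ at $+\infty$.

In (A.6), let first $L\to\infty$ and then $b\to\infty$. The left side does not depend on $b$. Therefore it converges to a finite positive number $C_k$, which is also the limit of $g\beta^{-\gamma}\mathrm e^{k\beta^2/2}$ as $\beta\to\infty$. Using (A.2) and translating $z$, we obtain

$$\beta=-z+O(\mathrm e^{-cz^2}),\qquad g\simeq C_k\,|z|^\gamma\,\mathrm e^{-kz^2/2}\qquad(z\to-\infty).\tag{A.8}$$

It remains to show that $C_k$ does not depend on the subsequence. Suppose that two positive solutions of (A.7) tend to $(1,0)$ at $+\infty$ and obey (A.8), with the larger constant belonging to the first. Near $-\infty$ we then have $g_1>g_2$ and $\beta_1''>\beta_2''$, hence also $\beta_1>\beta_2$. As long as $g_1>g_2$ and $\beta_1>\beta_2$,

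$$(\beta_1-\beta_2)''>0,\qquad(g_1'g_2-g_1g_2')'=\big[k^2(\beta_1^2-\beta_2^2)+g_1^2-g_2^2\big]g_1g_2>0 .$$

Both $(\beta_1-\beta_2)'$ and $g_1'g_2-g_1g_2'$ vanish at $-\infty$. So $\beta_1-\beta_2$ and $g_1/g_2$ increase, and the inequalities persist for all $z$. This contradicts $g_1/g_2\to1$ at $+\infty$.

Thus (A.7) and (A.8), with the limit $(1,0)$ at $+\infty$, define $C_k$ uniquely. Since the sequence was arbitrary, $f(0)\simeq v_*$ uniformly. Equation (A.5) completes (14). Equations (A.3) and (A.4) at $b=\sqrt L$ give $\ln f(z_*)\simeq-kL/2$, which completes (15).

For $k=1$, Eqs. (A.7) follow from $g'=\beta g$ and $\beta'=g^2-1$. These integrate to $\beta^2=g^2-1-\ln g^2$, so $C_1=\exp(-1/2)$.

## References

[1] R. Auzzi, S. Bolognesi, M. Shifman and A. Yung, *Confinement and localization on domain walls*, arXiv:0807.1908.

[2] G. Dvali and M. Shifman, Phys. Lett. B **396** (1997) 64.

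[3] A. M. Polyakov, Nucl. Phys. B **120** (1977) 429.

[4] M. Shifman and A. Yung, Phys. Rev. D **67** (2003) 125007.

[5] R. Auzzi, M. Shifman and A. Yung, *Domain lines as fractional strings*, hep-th/0606060.

[6] M. Nitta, *Josephson vortices and the Atiyah–Manton construction*, arXiv:1207.6958.

[7] N. Tetradis, *The world as a dual Josephson junction*, hep-ph/9908209.

[8] G. Dvali, H. B. Nielsen and N. Tetradis, *Localization of gauge fields and monopole tunnelling*, arXiv:0710.5051.

[9] G. Dvali and J. S. Valbuena-Bermúdez, *Erasure of strings and vortexes*, arXiv:2212.07535.

[10] P. G. de Gennes, Rev. Mod. Phys. **36** (1964) 225; A. Barone and G. Paternò, *Physics and Applications of the Josephson Effect* (Wiley, 1982).

[11] A. Kachmar, *Limiting jump conditions for Josephson junctions in Ginzburg–Landau theory*, arXiv:0710.1290.

[12] F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets, Indiana Univ. Math. J. **57** (2008) 2611.

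[13] E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24** (1976) 449.

[14] L. Lassoued and P. Mironescu, J. Anal. Math. **77** (1999) 1.

[15] A. Jaffe and C. Taubes, *Vortices and Monopoles* (Birkhäuser, 1980).

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6, Theorem 2.1.

[17] S. J. Chapman, S. D. Howison, J. B. McLeod and J. R. Ockendon, Proc. Roy. Soc. Edinburgh A **119** (1991) 117.
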